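\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\mathbf E}}
\newcommand{\eps}{\epsilon}
\newcommand{\fe}{f_\epsilon}
\newcommand{\dive}{\mathrm{div}_v}

\begin{document}

\begin{center}
\textbf{A SHORT DERIVATION OF ENERGY DIFFUSION}\\
\textbf{IN A STRONGLY MAGNETIZED TURBULENT PLASMA}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Loeper and Vasseur proved that electrons moving in a strong constant magnetic
field and a random electric field diffuse in energy, according to a Spherical
Harmonics Expansion (SHE) model. We give a short proof of their theorem, in
which one integration by parts in time replaces the Duhamel expansion. The
formula for the diffusion coefficient comes from a change of variables, and its
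sign from the conservation of the $L^2$ norm. We also correct a factor $2\pi$
in this coefficient.
\end{abstract}

\section{Introduction}

In a tokamak the electrons turn quickly around the magnetic field lines. The
magnetic force does no work, but the fluctuations of the electric field slowly
change their energy. Loeper and Vasseur \cite{LV} describe this effect, in the
plane orthogonal to the magnetic field, by the Vlasov equation
\begin{equation}\label{vlasov}
\partial_t\fe+v\cdot\nabla_x\fe+\left(\frac{v^\perp}{\eps}
+\frac1{\sqrt\eps}\nabla V^\eps\Big(\frac{t}{2\pi n\eps},\frac x\eps\Big)\right)
\cdot\nabla_v\fe=0,\qquad \fe|_{t=0}=\fe^0.
\end{equation}
Here $(t,x,v)\in\R^+\times\R^2\times\R^2$, the vector $v^\perp$ is $v$ rotated
by $\pi/2$, and $1/\eps$ is the cyclotron frequency. The random potential varies
on the scale of the Larmor radius and loses its memory after $n$ turns. They
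show that, as $\eps\to0$, the mean distribution depends on $v$ only through the
energy $e=|v|^2/2$ and obeys the SHE model
\begin{equation}\label{she}
\partial_t\rho-\partial_e(a(e)\partial_e\rho)=0 .
\end{equation}

For deterministic electric fields, strong magnetic field limits were studied by
Fr\'enod and Sonnendr\"ucker \cite{FS} and by Golse and Saint-Raymond
\cite{GSR}, among others. For random forces, a basic result on diffusion in
velocity is due to Kesten and Papanicolaou \cite{KP}. Poupaud and Vasseur
\cite{PV} treated forces with a finite correlation time by iterating the Duhamel
formula twice. Theirs is the method of \cite{LV}, which contains the only proof
of the theorem that we know, and it was taken up again by Bardos and Besse
\cite{BB}. More recently, Flandoli and Luo \cite{FL} obtained a diffusion in
velocity for a magnetized plasma driven by a white noise in time.

Our proof starts from the following remark. Integrate a random function $G$ over
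the \emph{next} $n$ turns of an unperturbed orbit. The derivative of this
integral along the orbit is the value of $G$ after $n$ turns, minus its present
value. If $G$ is centered and does not depend on the past, the first of these
two terms is orthogonal in mean to the present solution. This gives an
integration by parts formula which gains a factor $\sqrt\eps$
(Lemma~\ref{key}). Two applications of it yield the weak form of \eqref{she}
with an explicit error, for all $t\geq0$.

The solution is never expanded, and it is always evaluated at the current time.
Several parts of the proof in \cite{LV} therefore disappear: the calculus of
operators conjugated by the free group, the remainder due to the time lag, the
restriction to $t\geq4\pi n\eps$, and the compactness argument in a negative
Sobolev space. The study of $a(e)$ is also shorter. One translation of the
variable of integration replaces two integrations by parts, and the sign is read
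from the limit equation instead of a double limit of variances.

Correcting a test function is the idea of the perturbed test function method of
Papanicolaou, Stroock and Varadhan \cite{PSV} and Kushner \cite{K}; see
\cite{BPR,DV} for its use in kinetic theory. The correctors of that method are
conditional expectations, or solutions of a Poisson equation for a Markov
process. Ours are plain integrals of the field, which is possible because we
only look at means. From \cite{PV,LV} we keep the hypotheses and the underlying
mechanism: the term quadratic in the field survives and the cubic one is small.
The use of the guiding center is classical.

Section~\ref{results} states the theorem, Section~\ref{example} works out an
example, and Section~\ref{proof} contains the proof, which does not depend on
the example.

\section{Results}\label{results}

We fix $n>0$, which need not be an integer, and put $\ell=2\pi n$. We write $\E$
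for the expectation, $R_\theta$ for the rotation of angle $\theta$, and
$v_\theta=R_\theta v$. The hypotheses are those of \cite{LV}.
\begin{itemize}
\item[(H1)] The random variable
$M=\|V^\eps\|_{L^\infty(\R^+;W^{3,\infty}(\R^2))}$ satisfies
$N(\eps):=\E M^3<\infty$.
\item[(H2)] $\E V^\eps(t,x)=0$ for all $t,x$.
\item[(H3)] For every $t\geq0$, the restrictions of $V^\eps$ to the time
intervals $[0,t]$ and $[t+1,\infty)$ are independent.
\item[(H4)] $\E(V^\eps(t,x)V^\eps(s,y))=A(t-s,x-y)+g^\eps(t,s,x,y)$, where
$\partial_x^\alpha A\in L^\infty(\R\times\R^2)$ for $|\alpha|\leq3$, and
\[
\delta(\eps):=\big\|\,|\nabla^2_{x,y}g^\eps|+|\nabla^3_{x,y,y}g^\eps|\,
\big\|_{L^\infty}\to0\qquad\text{as }\eps\to0.
\]
\end{itemize}
Here $\nabla^2_{x,y}=(\partial_{x_i}\partial_{y_j})$ and
$\nabla^3_{x,y,y}=(\partial_{x_i}\partial_{y_j}\partial_{y_k})$. No regularity
in time is assumed. Identities involving $V^\eps$ or $A$ at given times are thus
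meant almost everywhere, and we only use them under time integrals.

Hypothesis (H4) leaves us free to add a bounded function of $t$ to $A$. As in
\cite{LV}, we take
\begin{equation}\label{normal}
A(-t,-x)=A(t,x),\qquad A(t,x)=0\quad\text{for }|t|\geq1.
\end{equation}
This is no restriction. The symmetric matrix $-\nabla^2_{xx}A(t-s,x-y)$ is the
limit of $\E(\nabla V^\eps(t,x)\otimes\nabla V^\eps(s,y))$, so $\nabla^2_{xx}A$
has both properties. A bounded function with zero Hessian is constant, hence
$A(t,x)-A(t,0)$ has them too.

The angular averages of $A$ and $\fe$ are denoted by
\[
\tilde A(t,|x|)=\frac1{2\pi}\int_0^{2\pi}A(t,R_\theta x)\,d\theta,\qquad
\rho_\eps\Big(t,x,\frac{|v|^2}2\Big)
=\frac1{2\pi}\int_0^{2\pi}\fe(t,x,v_\theta)\,d\theta,
\]
and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^2\times\R^+;dx\,de)$.

\begin{theo}[Loeper and Vasseur]\label{main}
Under (H1)--(H4), the formula
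\begin{equation}\label{coef}
a(e)=-\frac1{2(2\pi n)^2}\,\frac{d^2}{dt^2}\bigg|_{t=0}
\int_\R\tilde A\Big(t-\frac s{2\pi n},2\sqrt{2e}\,\big|\sin\frac s2\big|\Big)\,ds
\end{equation}
defines a non negative, locally Lipschitz function on $[0,\infty)$. If
$\partial^2_{tt}A$ is continuous, then
\begin{equation}\label{coef2}
a(e)=\frac1{(2\pi n)^2}\int_0^\infty(-\partial^2_{tt}\tilde A)
\Big(-\frac s{2\pi n},2\sqrt{2e}\,\big|\sin\frac s2\big|\Big)\,ds.
\end{equation}
Suppose moreover that $\fe^0$ is independent of $V^\eps$, that
$\|\fe^0\|_{L^2(\R^4)}\leq C_0$, and that $\eps(1+N(\eps)^2)\to0$. Then there
are $f^0\in L^2(\R^4)$ and
\[
\rho\in L^\infty(\R^+;L^2(\R^2\times\R^+))\cap C^0(\R^+;L^2(\R^2\times\R^+)-w)
\]
such that, along a subsequence and for every $T>0$:
\begin{itemize}
\item[(i)] $\E\fe^0\to f^0$ weakly in $L^2(\R^4)$;
\item[(ii)] $\E\fe\to\rho(t,x,|v|^2/2)$ weakly-$*$ in $L^\infty(\R^+;L^2(\R^4))$,
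hence weakly in $L^2([0,T]\times\R^4)$;
\item[(iii)] $\E\rho_\eps\to\rho$ in $C^0([0,T];L^2(\R^2\times\R^+)-w)$.
\end{itemize}
The function $\rho$ solves \eqref{she} in the sense of distributions, and its
initial value is the angular average $\rho^0$ of $f^0$. More precisely, for all
$t\geq0$ and $\phi\in C_c^\infty(\R^2\times[0,\infty))$,
\begin{equation}\label{weakshe}
(\rho(t),\phi)=(\rho^0,\phi)+\int_0^t\big(\rho(s),\partial_e(a\,\partial_e\phi)\big)\,ds.
\end{equation}
\end{theo}

\noindent Remark: the statement differs from the printed Theorem 2.1 of
\cite{LV} on the following points (we use the numbering of the arXiv version).
\begin{enumerate}
\item The word used there in (H3) is ``uncorrelated''. What the proof uses, in
Section 4.2 of \cite{LV}, is independence. The theorem is false if the
covariances are merely assumed to vanish; see Section~\ref{example}.
\item The constant in \eqref{coef2} is printed there as $1/(2\pi n^2)$. In the
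proof of Lemma 4.6 of \cite{LV}, the factor $2\pi$ produced by $dv=de\,d\theta$
is omitted in front of the time derivative. Restoring it gives $1/(2\pi n)^2$.
\item Formula \eqref{coef2} needs time derivatives of $A$, which (H4) does not
provide. Formula \eqref{coef} gives it a meaning in all cases.
\item The initial value is an average, and weak convergence in $L^2$ is local in
time, as in Lemma 4.6 and Proposition 4.2 of \cite{LV}.
\end{enumerate}

\section{Explicit computation for a single mode}\label{example}

Let $V^\eps=\zeta_1(t)\cos x_1+\zeta_2(t)\sin x_1$, where $\zeta_1,\zeta_2$ are
independent copies of a bounded, centered, stationary process satisfying (H3).
Let $c$ be its covariance and $\hat c(\omega)=\int_\R c(t)\cos\omega t\,dt\geq0$.
Then $\tilde A(t,r)=c(t)J_0(r)$. The addition formula for Bessel functions,
$J_0(2r\sin\frac s2)=\sum_{m\in\mathbb Z}J_m(r)^2\cos ms$, turns \eqref{coef} into
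\[
a(e)=\ell\sum_{m\geq1}m^2J_m(\sqrt{2e})^2\,\hat c(m\ell).
\]
This is the familiar sum over cyclotron harmonics of quasilinear theory
\cite{KE}. It is not identically zero if, for instance,
$\zeta_j(t)=\mathrm{sign}(W_j(t+\tau)-W_j(t))$ with $W_j$ Brownian motions and
$\tau$ small, for then $\hat c(\ell)>0$.

The example offers an informal check of the constant. A slow particle sees a
uniform field, from which it gains mean energy at the rate
$\frac12\int_\R c(\sigma/\ell)\cos\sigma\,d\sigma=\frac\ell2\hat c(\ell)$.
Equation \eqref{she} predicts the rate $a'(0)$, and the two values agree.

It also shows why (H3) must mean independence. Put $L=\partial_e(a\partial_e\,\cdot)$
and take $\fe^0=\phi(x,|v|^2/2)$, for a test function with $L\phi\neq0$.
Multiply $V^\eps$ by an independent variable equal to $0$ or $\sqrt2$ with
probability $1/2$. No covariance changes. By Theorem~\ref{main}, applied in each
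of the two cases, the limit is now $\rho=(\phi+\rho_2)/2$, where
$\partial_t\rho_2=2L\rho_2$ and $\rho_2(0)=\phi$. If $\rho$ solved \eqref{she},
we would get $L\rho_2=L\phi$. Then $\rho_2=\phi+2tL\phi$ would be unbounded in
$L^2$, a contradiction.

\section{Proof of the result}\label{proof}

Let $\eps\leq1$, let $z=(x,v)$, and let $\langle\cdot,\cdot\rangle$ be the
scalar product of $L^2(\R^4)$. We set
\[
h=\ell\eps,\qquad F(t,x)=\nabla V^\eps\Big(\frac th,\frac x\eps\Big),\qquad
D=\partial_t+v\cdot\nabla_x+\frac1\eps v^\perp\cdot\nabla_v .
\]
The vector field in \eqref{vlasov} is Lipschitz in $z$ and divergence free, so
$\fe$ is transported by a measure preserving flow. Hence
$\|\fe(t)\|_{L^2}=\|\fe^0\|_{L^2}$, and $\fe(t)$ depends only on $\fe^0$ and on
the values of $F$ at times $\leq t$. Moreover
\begin{equation}\label{weak}
\Big[\langle\fe,\Phi\rangle\Big]_0^t
=\int_0^t\Big\langle\fe,D\Phi+\frac1{\sqrt\eps}F\cdot\nabla_v\Phi\Big\rangle\,ds
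\end{equation}
for every locally Lipschitz function $\Phi(t,z)$ with bounded support in $z$.
This holds for each realization, so $\Phi$ may be random.

\subsection{Properties of the corrector}

Without electric field, a particle goes in time $\eps\sigma$ from $z$ to
\[
Z_\sigma z=(x_\sigma,v_\sigma),\qquad x_\sigma=x+\eps v^\perp-\eps v_\sigma^\perp .
\]
The energy and the guiding center $x+\eps v^\perp$ are conserved. Thus, for
fixed $r>0$, the set $Q=\{|x+\eps v^\perp|\leq r,\ |v|\leq r\}$ is invariant,
and it lies in a ball independent of $\eps$. For $G(t,z)$ supported in
$\R^+\times Q$, we define the corrector
\[
KG(t,z)=\int_0^\ell G(t+\eps\sigma,Z_\sigma z)\,d\sigma,
\]
which is again supported in $\R^+\times Q$.

Let $\|G\|_j$ be the norm of $(t,\xi,v)\mapsto G(t,\eps\xi,v)$ in
$L^\infty(\R^+;W^{j,\infty}(\R^4))$. In the variables $(\xi,v)$, the maps
$Z_\sigma$ are linear, independent of $\eps$ and uniformly bounded, and
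$\|F\|_2\leq CM$. Therefore
\begin{equation}\label{bounds}
|\langle\fe,G\rangle|\leq C\|G\|_0,\qquad\|KG\|_j\leq C\|G\|_j,\qquad
\|F\cdot\nabla_vKG\|_{j-1}\leq CM\|G\|_j
\end{equation}
for $j\leq2$, with $j\geq1$ in the last bound. Here and below, $C$ is
deterministic and independent of $\eps$ and $t$.

\begin{lemma}\label{key}
Let $G$ be a random function supported in $\R^+\times Q$, with
$\E((1+M)\|G\|_1)<\infty$. Suppose that $G(s)$ is centered and depends only on
the values of $F$ at times $\geq s$. Then, for all $t\geq0$,
\[
\left|\int_0^t\E\langle\fe,G\rangle\,ds
-\sqrt\eps\int_0^t\E\langle\fe,F\cdot\nabla_vKG\rangle\,ds\right|
\leq C\eps\,\E\|G\|_0 .
\]
\end{lemma}

\noindent{\bf Proof.} The change of variables $(t,z)\mapsto(t,Z_{t/\eps}z)$
turns $D$ into $\partial_t$, and
\[
\eps KG(t,Z_{t/\eps}z)=\int_t^{t+h}G(s,Z_{s/\eps}z)\,ds .
\]
So $KG$ is locally Lipschitz, and $\eps DKG(s)=G(s+h)\circ Z_\ell-G(s)$. With
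$\Phi=\eps KG$, equation \eqref{weak} reads
\[
\int_0^t\langle\fe,G-\sqrt\eps F\cdot\nabla_vKG\rangle\,ds
=\int_0^t\langle\fe(s),G(s+h)\circ Z_\ell\rangle\,ds
-\eps\Big[\langle\fe,KG\rangle\Big]_0^t .
\]
The function $G(s+h)$ is centered. It is independent of $\fe(s)$, by (H3) and
the independence of $\fe^0$ and $V^\eps$. The first term on the right thus has
mean zero, and the second is bounded by \eqref{bounds}. $\hfill\Box$

\subsection{Computation of the mean flux}

We introduce the vector field
\begin{equation}\label{q}
q(v)=-\int_0^\ell\nabla^2_{xx}A\Big(-\frac\sigma\ell,v_\sigma^\perp-v^\perp\Big)
v_\sigma\,d\sigma ,
\end{equation}
which is locally Lipschitz by (H4). A function of $(x,e)$ is viewed as a
function of $z$ through $e=|v|^2/2$.

\begin{prop}\label{flux}
Let $\phi\in C_c^\infty(\R^2\times[0,\infty))$ and $\psi=\partial_e\phi$. For
all $t\geq0$,
\[
\left|\Big[\langle\E\fe,\phi\rangle\Big]_0^t
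-\int_0^t\langle\E\fe,\dive(\psi q)\rangle\,ds\right|
\leq C(1+t)\Big(\sqrt\eps\,(1+N(\eps))+\delta(\eps)\Big).
\]
\end{prop}

\noindent{\bf Proof.} Put $\phi^\eps(z)=\phi(x+\eps v^\perp,|v|^2/2)$, and
define $\psi^\eps$ in the same way. These functions are invariant under
$Z_\sigma$, and supported in $Q$ if $r$ is large enough. They differ from $\phi$
and $\psi$ by $O(\eps)$ in $C^1$. Set
\[
G_1=(F\cdot v)\,\psi^\eps,\qquad G_2=F\cdot\nabla_vKG_1 .
\]
We have $\|G_1\|_2\leq CM$, hence $\|G_2\|_1\leq CM^2$ by \eqref{bounds}. Both
$G_1(s)$ and $G_2(s)$ depend only on the values of $F$ at times $\geq s$, and
$G_1$ is centered by (H2). So Lemma~\ref{key} applies to $G_1$ and to
$G_2-\E G_2$.

Let $\simeq$ denote equality up to $C(1+t)\sqrt\eps(1+N(\eps))$. Note that
$\E M$, $\E M^2$ and $\E M\,\E M^2$ are at most $1+N(\eps)$. Then
\[
\Big[\langle\E\fe,\phi\rangle\Big]_0^t
\simeq\frac1{\sqrt\eps}\int_0^t\E\langle\fe,G_1\rangle\,ds
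\simeq\int_0^t\E\langle\fe,G_2\rangle\,ds
\simeq\int_0^t\langle\E\fe,\E G_2\rangle\,ds .
\]
The first step is \eqref{weak} with $\Phi=\phi^\eps$, since $D\phi^\eps=0$ and
$F\cdot\nabla_v\phi^\eps=G_1+O(\eps M)$. The second is Lemma~\ref{key} for
$G_1$. The third is Lemma~\ref{key} for $G_2-\E G_2$, since \eqref{bounds} gives
\[
\E\big|\langle\fe,F\cdot\nabla_vK(G_2-\E G_2)\rangle\big|
\leq C\,\E\big(M(M^2+\E M^2)\big)\leq CN(\eps).
\]

It remains to compute $\E G_2$. As $F$ does not depend on $v$ and $\psi^\eps$ is
invariant under $Z_\sigma$,
\[
\E G_2=\dive(\psi^\eps q_\eps),\qquad
q_\eps(s,z)=\int_0^\ell\E\big(F(s,x)\otimes F(s+\eps\sigma,x_\sigma)\big)
v_\sigma\,d\sigma .
\]
By (H4), the expectation in this integral equals
\[
-\nabla^2_{xx}A\Big(-\frac\sigma\ell,v_\sigma^\perp-v^\perp\Big)
+\nabla^2_{x,y}g^\eps\Big(\frac sh,\frac sh+\frac\sigma\ell,\frac x\eps,
\frac x\eps+v^\perp-v_\sigma^\perp\Big).
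\]
Only the last argument of $g^\eps$ contains $v$. So
$|q_\eps-q|+|\nabla_v(q_\eps-q)|\leq C\delta(\eps)$ for $|v|\leq r$, and
$\E G_2=\dive(\psi q)+O(\eps+\delta(\eps))$, uniformly and with support in a
fixed ball. $\hfill\Box$

\subsection{Convergence to the SHE model}\label{convergence}

For $e=|v|^2/2$ we put
\begin{equation}\label{a0}
a_0(e)=\frac1{2\pi}\int_0^{2\pi}v_\theta\cdot q(v_\theta)\,d\theta .
\end{equation}
In this subsection we prove the second part of Theorem~\ref{main}, with $a_0$ in
place of $a$.

The functions $\E\fe^0$ and $\E\fe(t)$ are bounded by $C_0$ in $L^2(\R^4)$.
Along a subsequence, (i) holds and $\E\fe$ has a weak-$*$ limit $f$ in
$L^\infty(\R^+;L^2(\R^4))$. Taking $\Phi=\eps\eta$ in \eqref{weak}, with
$\eta\in C_c^\infty((0,\infty)\times\R^4)$, we find
\[
\int_0^\infty\langle\E\fe,v^\perp\cdot\nabla_v\eta\rangle\,ds
=O(\eps+\sqrt\eps\,\E M)\to0 .
\]
Thus $v^\perp\cdot\nabla_vf=0$, that is, $f=\rho(t,x,|v|^2/2)$. This is (ii).

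Since $dv=de\,d\theta$, the divergence theorem on a disc gives
\[
\int_{|v|^2\leq2e}\dive(\psi q)\,dv=2\pi a_0(e)\psi(x,e).
\]
Differentiating in $e$, we see that the angular average of $\dive(\psi q)$ is
$\partial_e(a_0\psi)$. The same identity with $\psi=1$ shows that $a_0$ is
locally Lipschitz on $[0,\infty)$ and that $a_0(0)=0$.

We now let $\eps\to0$ in Proposition~\ref{flux}. The time integrals converge for
each $t$ by (ii). They are uniformly Lipschitz in $t$, so they converge
uniformly on $[0,T]$. After division by $2\pi$ we obtain
\[
(\E\rho_\eps(t),\phi)\to(\rho^0,\phi)
+\int_0^t\big(\rho(s),\partial_e(a_0\partial_e\phi)\big)\,ds
\qquad\text{uniformly on }[0,T].
\]
The functions $\phi$ are dense in $L^2(\R^2\times\R^+)$, where $\E\rho_\eps(t)$
is bounded. Hence $\E\rho_\eps$ converges in $C^0([0,T];L^2-w)$. By (ii), its
limit is a weakly continuous representative of $\rho$. This proves (iii) and
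\eqref{weakshe}.

\subsection{Formula and sign of the diffusion coefficient}

The next proposition completes the proof of Theorem~\ref{main}.

\begin{prop}
Under (H1)--(H4), the function $a_0$ is given by \eqref{coef}, and by
\eqref{coef2} if $\partial^2_{tt}A$ is continuous. It is non negative.
\end{prop}

\noindent{\bf Proof.} Fix $v$ with $|v|^2=2e$ and set
$k(t,\sigma)=\tilde A(t,2\sqrt{2e}\,|\sin\frac\sigma2|)$. By \eqref{normal}, $k$
is even in each variable and vanishes for $|t|\geq1$. The second argument of
$\tilde A$ is the length of a chord of angle $\sigma$, so
\[
k(t,\beta-\alpha)=\frac1{2\pi}\int_0^{2\pi}
A(t,v^\perp_{\theta+\beta}-v^\perp_{\theta+\alpha})\,d\theta .
\]
In particular $k(t,\cdot)$ is bounded in $C^2$, uniformly in $t$. We apply
$\partial_\alpha\partial_\beta$ at $(\alpha,\beta)=(0,\sigma)$, using
$\partial_\alpha v_\alpha^\perp=-v_\alpha$, and get
\[
(\partial_2^2k)(t,\sigma)=\frac1{2\pi}\int_0^{2\pi}
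v_\theta\cdot\nabla^2_{xx}A(t,v^\perp_{\theta+\sigma}-v^\perp_\theta)\,
v_{\theta+\sigma}\,d\theta ,
\]
where $\partial_2$ is the derivative in the second variable. Comparing with
\eqref{q} and \eqref{a0},
\[
a_0(e)=-\int_0^\ell(\partial_2^2k)\Big(-\frac\sigma\ell,\sigma\Big)\,d\sigma
=-\frac12\int_\R(\partial_2^2k)\Big(-\frac\sigma\ell,\sigma\Big)\,d\sigma .
\]
On the other hand, the translation $s=\sigma+\ell t$ gives
\[
\int_\R k\Big(t-\frac s\ell,s\Big)\,ds
=\int_\R k\Big(-\frac\sigma\ell,\sigma+\ell t\Big)\,d\sigma .
\]
The right hand side is $C^2$ in $t$, with second derivative $-2\ell^2a_0(e)$ at
$t=0$. This is \eqref{coef}. If $\partial^2_{tt}A$ is continuous, we can
differentiate the left hand side under the integral, and evenness gives
\eqref{coef2}.

\medskip
\noindent{\bf Sign of the coefficient.} The function $a$ depends only on $A$
and $n$, and $\eps$ is just a label in (H1)--(H4). After relabelling a sequence
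of the potentials by smaller values of $\eps$, we may assume that
$\eps(1+N(\eps)^2)\to0$. We then apply Section~\ref{convergence}, which did not
use the sign of $a$, to $\fe^0=\phi$. The conservation of the $L^2$ norm gives
$\|\rho(t)\|_{L^2}\leq\|\phi\|_{L^2}$, hence $(\rho(t),\phi)\leq(\phi,\phi)$.
Differentiating \eqref{weakshe} at $t=0$ and using $a(0)=0$, we obtain
\[
\int_{\R^2}\int_0^\infty a(e)\,|\partial_e\phi|^2\,de\,dx\geq0 .
\]
Every $\psi\in C_c^\infty(\R^2\times[0,\infty))$ is of the form
$\partial_e\phi$, with $\phi=-\int_e^\infty\psi$. Since $a$ is continuous, it
follows that $a\geq0$. $\hfill\Box$

\end{document}
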